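\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{problem}[1]{\begin{quote}\textbf{#1:}\ }{\end{quote}}
\newcommand{\ts}{\textnormal{\textsc{3sum}}}
\newcommand{\tsp}{\ensuremath{\ts'}}
\newcommand{\tsprep}{\textnormal{\textsc{3sumPrep}}}

\title{Dihedral Rotation Queries Are 3SUM-Hard:\\
       A Proof Without Hinge Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dihedral rotation turns the part of a polygonal chain that follows a
given edge about the line through that edge.  Soss, Erickson, and
Overmars proved that it is \ts-hard to preprocess an $n$-edge chain
and test $n$ such rotations for collisions.  They also proved that if
feasible rotations are carried out, then the queries alone are
\ts-hard, however long the preprocessing takes.

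We derive both theorems from one short lemma about a chain shaped like
an open book.  The dynamic reduction stores its input in the angles
between the pages, so each number is loaded by a single rotation and
no length-adjusting gadgets are needed.  The static reduction runs in
linear time and uses integer coordinates.
\end{abstract}


\section{Introduction}

A standard model of a polymer is a simple polygonal chain in
$\mathbb{R}^3$ whose edge lengths and vertex angles are fixed.  Such a
chain moves by \emph{dihedral rotations}: one picks an edge and turns
everything after it, as a rigid body, about the line through that
edge.  The rotation is \emph{feasible} if the chain never touches
itself during the motion.  A simulation that moves the chain in this
way faces the following question at every step.

\begin{problem}{Dihedral Rotation}
Decide whether turning a given chain through the angle $\phi$ at the
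edge $e$ is feasible.
\end{problem}

For one rotation of an $n$-edge chain, Soss and Toussaint~\cite{ST}
gave an $O(n^2)$-time algorithm and an $\Omega(n\log n)$ lower bound.
Soss, Erickson, and Overmars~\cite{SEO} asked whether preprocessing
helps when there are many queries.  A \emph{static} query only reports
whether a rotation is feasible; a \emph{dynamic} query also performs
it if it is.  Their two main results \cite[Theorems 2 and~5]{SEO} are
reductions from the following problem of Gajentaan and
Overmars~\cite{GO}.

\begin{problem}{3SUM}
Decide whether a given set of integers has three elements with sum
zero.
\end{problem}

A problem to which \ts\ reduces in subquadratic time is called
\emph{\ts-hard}.  In 2002, \ts\ was believed to require quadratic
time.  Gr{\o}nlund and Pettie~\cite{GP} have since solved it in
$o(n^2)$ time, and Alman and Vassilevska Williams~\cite{AV} in
$O(n^{2-\varepsilon})$ time.  Fischer~\cite{F} has moved many
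geometric lower bounds to a different hypothesis, but not those
of~\cite{SEO}.  The reductions still transfer whatever lower bound
holds for \ts, and it is the reductions that we prove here.  The
proofs in~\cite{SEO} are the only earlier ones we know.

Those proofs store numbers as $x$-coordinates, in two combs joined by
a staircase.  A full turn at a vertical edge of the staircase makes
two teeth collide when that edge is midway between them.  For dynamic
queries, a fixed chain is preprocessed first and folded to encode the
input afterwards.  We keep both of these ideas.  Most of the work
in~\cite{SEO} lies in the folding, because rotations change angles
while the input is stored in lengths.  Every horizontal edge is
replaced by a five-edge hinge, which is shortened by three coordinated
rotations.  The hinges are folded from left to right, and a
coplanarity invariant rules out collisions along the way.  Finally,
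the collision analysis for the planar chain must be carried over to
the folded chain, which is no longer planar.

We avoid these steps by storing the numbers as angles.  Each number
gets its own half-plane bounded by the $z$-axis, like a page of a
book.  Dihedral rotations on the axis turn the pages, and parts of the
chain on different pages cannot meet.

In Section~\ref{sec:static} we describe this chain, determine when a
full turn is feasible, and deduce the static theorem.  The reduction
needs no sorting, so it also does without the lower bound of
Ben-Or~\cite{B}, which \cite{SEO} uses to absorb the sorting time.  (A
more complicated linear-time reduction is mentioned in~\cite{SEO} but
not given.)  In Section~\ref{sec:dynamic} we deduce the dynamic
theorem from the same lemma.  For three sets of size $k$, it takes
$4k-1$ queries in place of $10k$.  Unlike the initial chains
of~\cite{SEO}, ours are not planar; neither theorem asks for
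planarity.


\section{Static dihedral rotation queries}
\label{sec:static}

Throughout, angles are in radians, and arithmetic and trigonometric
operations take constant time.  This section uses only integer
arithmetic.  We reduce from the three-set form of \ts, which is
equivalent to it under linear-time reductions~\cite{GO}.

\begin{problem}{3SUM$'$}
Given sets $A$, $B$, $C$ of integers, decide whether $a+b+c=0$ for
some $a\in A$, $b\in B$, and $c\in C$.
\end{problem}

Let $\ts(n)$ be the time needed to solve instances of total size
$n\ge 10$, and put $k=\lfloor n/10\rfloor$.  Cutting each set into
blocks of size at most $k$ turns such an instance into $O(1)$
subinstances, one for each triple of blocks.  We pad short blocks with
distinct integers greater than twice the largest absolute value in the
input; these belong to no solution.  It therefore suffices to treat
the case $|A|=|B|=|C|=k$.  In both sections, $M$ is an integer such
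that every element of $A\cup B\cup C$ has absolute value less than
$M/10$.

\begin{theorem}
\label{thm:static}
The task of preprocessing an $n$-edge chain and then answering $n$
static dihedral rotation queries is \ts-hard.  More precisely, if
preprocessing takes time $P(n)$ and each query takes time $Q(n)$, then
$P(n)+nQ(n)=\Omega(\ts(n))$.
\end{theorem}

We first describe the chain.  Write points of space as $(p,z)$, where
$p\in\mathbb{R}^2$ and $z$ is the \emph{height}.  Let
$p_1,\dots,p_{3k}$ be nonzero points of the plane on distinct rays
from the origin.  Let $U$, $V$, and $W$ consist of the first, middle,
and last $k$ of them, and put $h_i=2i-3k$.  The $i$th \emph{page} is
the path
\[
\begin{array}{ll}
(0,h_i-1)\to(p_i,0)\to(0,h_i)
  & \text{if } p_i\in U\cup W,\\[3pt]
(0,h_i-1)\to(p_i,h_i-1)\to(p_i,h_i)\to(0,h_i)
  & \text{if } p_i\in V.
\end{array}
\]
A page of the first kind is a \emph{tooth}, with \emph{tip} $(p_i,0)$.
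The vertical edge in a page of the second kind is the \emph{pivot}
at~$p_i$.  For $i<3k$, we join page $i$ to page $i+1$ by the $i$th
\emph{spine edge}, from $(0,h_i)$ to $(0,h_i+1)$.  The resulting chain
is the \emph{book} on $p_1,\dots,p_{3k}$; see Figure~\ref{fig:book}.

Every book is simple: the pages lie in distinct half-planes bounded by
the $z$-axis, each page meets the axis only at its two ends, and the
spine edges fill the gaps between consecutive pages.  A book has
$10k-1$ edges, and we subdivide the last one to make exactly~$n$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7]
  \draw[dashed,gray] (-3.5,0)--(3,0) node[right,black]{$z=0$};
  \draw[dotted] (0,-2.4)--(0,3.4);
  \draw[thick] (0,-2)--(-2.2,0)--(0,-1)--(0,0)--(2,0)--(2,1)
     --(0,1)--(0,2)--(-3,0)--(0,3);
  \draw[line width=2.2pt] (2,0)--(2,1);
  \node[right] at (2,0.8) {pivot};
  \fill (-2.2,0) circle (2.5pt);
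  \fill (-3,0) circle (2.5pt);
  \node at (-1.6,-1.3) {$U$};
  \node at (1,1.4) {$V$};
  \node at (-1.9,1.9) {$W$};
  \begin{scope}[shift={(10,0.5)}]
    \draw[dashed,gray] (0,0) circle (2.3);
    \foreach \t in {-124,-113,-105,-5,0,5,104,113,122}
      {\draw[thick] (0,0)--(\t:2.3); \fill (\t:2.3) circle (2pt);}
    \node at (-115:2.8) {$U$};
    \node at (0:2.8) {$V$};
    \node at (115:2.8) {$W$};
  \end{scope}
\end{tikzpicture}
\caption{\emph{Left:} A book with $k=1$, seen from the side.
\emph{Right:} A book with $k=3$, seen from above, in the position used
in Section~\ref{sec:dynamic}.}
\label{fig:book}
\end{figure}

\begin{lemma}
\label{lem:turn}
Suppose that $v\in V$ satisfies
\begin{equation}
\label{eq:sep}
  p\cdot v\le 0 \ \text{ for all } p\in U\cup W,
  \qquad
  |v'-v|\le|v| \ \text{ for all } v'\in V.
\end{equation}
Then the rotation by $2\pi$ about the pivot at $v$ is infeasible if
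and only if $|u-v|=|w-v|$ for some $u\in U$ and $w\in W$.
\end{lemma}

\begin{proof}
Let $v=p_i$, and define the \emph{radius} of a point to be its
distance from the line through the pivot.  The part of the chain on
either side of the pivot, together with the pivot, stays rigid, and
each moving point sweeps out a whole horizontal circle.  So the
rotation is infeasible exactly when some point before the pivot and
some point after it have the same radius and the same height.

Call a point of the chain \emph{outer} if it lies on a tooth and off
the $z$-axis, and \emph{inner} otherwise.  An outer point projects to
$tp$ for some $t>0$ and $p\in U\cup W$.  Its radius exceeds $|v|$,
since
\[
  |tp-v|^2=t^2|p|^2-2t\,p\cdot v+|v|^2>|v|^2 .
\]
An inner point projects into a segment from $0$ to some $v'\in V$.
Both ends of this segment are within distance $|v|$ of $v$, so the
point has radius at most $|v|$.  Hence two colliding points are both
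inner or both outer.

Inner points have height at most $h_i-1$ before the pivot and at least
$h_i$ after it, so they do not collide.  Outer points before the pivot
lie on the teeth for $U$, and those after it lie on the teeth for $W$.
Apart from the tips, the former have negative height and the latter
positive height, because $h_k<0<h_{2k+1}-1$.  Thus only two tips
$(u,0)$ and $(w,0)$ can collide, and they do so exactly when their
radii $|u-v|$ and $|w-v|$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Build the book on the points
\[
  U=\{(2a-M,-M)\mid a\in A\},\quad
  V=\{(-b,M)\mid b\in B\},\quad
  W=\{(2c+M,-M)\mid c\in C\},
\]
taking each set in any order.  These are distinct points of the lines
$y=\pm M$, so they lie on distinct rays.  Every $v\in V$
satisfies~\eqref{eq:sep}, because $p\cdot v<2M\cdot M/10-M^2<0$ and
$|v'-v|<M\le|v|$.  The perpendicular bisector of $(2a-M,-M)$ and
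$(2c+M,-M)$ is the line $x=a+c$, which contains $(-b,M)$ exactly when
$a+b+c=0$.  By Lemma~\ref{lem:turn}, the instance has a solution if
and only if the full turn at one of the $k$ pivots is infeasible.  The
book is built in $O(n)$ time, so $\ts(n)=O(P(n)+nQ(n))$.
\end{proof}


\section{Dynamic dihedral rotation queries}
\label{sec:dynamic}

Dynamic queries can reshape the chain, so the chain can be
preprocessed before the sets $A$, $B$, and $C$ are known.  The
preprocessed structure then serves as a \emph{nonuniform} algorithm
for \tsp, that is, one made for a single input size.
Following~\cite{SEO}, let $\tsprep(n)$ be the time needed to
construct, from $n$ alone, an algorithm that solves all instances of
size $n$ in $o(n^2)$ time.

\begin{theorem}
\label{thm:dynamic}
Suppose that every $n$-edge chain can be preprocessed in time $P(n)$
so that each dynamic dihedral rotation query takes time $Q(n)$.  Then
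from $n$ alone one can construct, in time $P(n)+O(n)$, an algorithm
that solves every sorted instance of \tsp\ of size $n$ in time
$O(nQ(n))$.  Consequently, at least one of the following holds:
\[
  Q(n)=\Omega(n),\qquad
  P(n)=\Omega(\tsprep(n)),\qquad
  \ts(n)=o(n^2).
\]
\end{theorem}

The three alternatives are the form in which \cite{SEO} states the
result; as in the proof there, $\Omega(\cdot)$ is read as the negation
of $o(\cdot)$.  The third alternative is now known to hold.  We make
no use of that fact, and the substance of the theorem is its first
assertion.

\begin{proof}
Consider books on unit vectors $p_i=(\cos\theta_i,\sin\theta_i)$, and
call $\theta_{i+1}-\theta_i$ the $i$th \emph{gap}.  A rotation by
$\phi$ at the $i$th spine edge turns all later pages about the
$z$-axis.  It therefore adds $\phi$ to the $i$th gap and changes no
other gap.  As long as the gaps are positive and their sum is less
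than $2\pi$, the points $p_i$ lie on distinct rays, and the chain is
simple.

Given $n$, we build and preprocess the book in which every gap is
$\delta=1/(3k)$.  This takes time $P(n)+O(n)$.

When the sorted sets arrive, we list the $3k$ distinct angles
\[
  \alpha_a=\frac{2a}{M}-2 \quad(a\in A),\qquad
  \beta_b=-\frac{b}{M} \quad(b\in B),\qquad
  \gamma_c=\frac{2c}{M}+2 \quad(c\in C)
\]
in increasing order.  The $\alpha_a$ come first, then the $\beta_b$,
then the $\gamma_c$, and all lie in $(-2.2,\,2.2)$.  Let
$g_1,\dots,g_{3k-1}$ be the successive differences in this list.  For
each $i$, we rotate by $g_i-\delta$ at the $i$th spine edge.  At every
moment the $i$th gap lies between $\delta$ and $g_i$.  So the gaps
stay positive, their sum is at most $\sum_i(\delta+g_i)<1+4.4<2\pi$,
and all these rotations are feasible.  Afterwards, up to a rotation of
the whole book about the $z$-axis, the points of $U$, $V$, and $W$
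have polar angles $\alpha_a$, $\beta_b$, and $\gamma_c$.

Next we request a full turn at each of the $k$ pivots.  Whether or not
it is feasible, such a query leaves the chain where it was.  Let $u$,
$v$, $w$ be the points for $a$, $b$, $c$.  The angles from $u$ to $v$
and from $v$ to $w$ are
\[
  \beta_b-\alpha_a=2-\frac{2a+b}{M}
  \qquad\text{and}\qquad
  \gamma_c-\beta_b=2+\frac{b+2c}{M},
\]
and both lie in $(1.7,\,2.3)\subset(\pi/2,\pi)$.  Hence $u\cdot v<0$
and $w\cdot v<0$.  Also $|v'-v|<0.2<|v|$ for all $v'\in V$, so
\eqref{eq:sep} holds.  The chords $|u-v|$ and $|w-v|$ are equal
exactly when these two angles are equal, that is, when $a+b+c=0$.  By
Lemma~\ref{lem:turn}, the instance has a solution if and only if one
of the full turns is infeasible.

We have used $4k-1$ queries and $O(k)$ further operations.  Undoing
the spine rotations in reverse order restores the initial book for the
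next of the $O(1)$ subinstances.  This proves the first assertion.

For the consequence, suppose that $Q(n)=o(n)$.  Then our algorithm
runs in $o(n^2)$ time even if it must sort its input, so
$\tsprep(n)\le P(n)+O(n)$.  If $P(n)=\Omega(n)$, this gives the second
alternative.  If $P(n)=o(n)$, then constructing the algorithm and
running it take $o(n^2)$ time in total, which is the third.
\end{proof}


\subsection*{Acknowledgments}

Both theorems, the test by colliding teeth, and the plan of loading
the input into a preprocessed chain are due to Soss, Erickson, and
Overmars~\cite{SEO}.  Barequet and Har-Peled~\cite{BH} wrapped numbers
onto a short circular arc to prove that polygon containment under
rotation is \ts-hard.  Drawing a curve with one arc in each page of an
open book is a standard device in knot theory, where it is called an
arc presentation~\cite{C}.


\end{document}
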